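\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\ensuremath{\mathtt{RP}}}
\newcommand{\NP}{\ensuremath{\mathtt{NP}}}
\newcommand{\opt}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{algorithm}{Algorithm}

\title{Learning in Auctions: Short Proofs that Regret is Hard\\ and Envy is Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The welfare guarantees of simultaneous second price auctions (SiSPAs) extend to bidders who learn, but such a bidder must choose among exponentially many bid vectors. Daskalakis and Syrgkanis showed that no-regret learning in SiSPAs is intractable unless $\RP\supseteq\NP$, even for a unit-demand bidder. They also showed that a weaker goal, no-envy learning, is tractable for XOS bidders with demand and XOS oracles.

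We give short, self-contained proofs of both theorems. For the lower bound, we turn an instance of Exact Cover into an auction in which a learner with small regret must spell out a solution in one of its bids. No inapproximability result or concentration inequality is needed. For the upper bound, we analyze a perturbed leader algorithm with one translation of a cube and one telescoping sum. This argument covers adaptive adversaries directly, and improves the envy rate for $m$ items by a factor of $m$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Algorithmic Mechanism Design asks how well goods can be allocated when the participants are both strategic and computationally limited. A much studied test case is the sale of $m$ items through $m$ separate second price auctions held at once, a format known as a SiSPA. If the bidders have complement-free valuations and do not overbid, its equilibria achieve a constant fraction of the optimal welfare \cite{CKS08,BR11,FFGL13}. The same holds on average when the auction is repeated and each bidder has \emph{no regret}, that is, does almost as well as her best fixed bid vector in hindsight.

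Can a bidder actually learn to do this? Daskalakis and Syrgkanis \cite{DS16} answered with a pair of theorems, one negative and one positive, and our purpose is to give simpler proofs of both. The negative one is the following.

\begin{theorem}[{\cite[Theorem 1]{DS16}}]\label{thm:hard}
Unless $\RP\supseteq\NP$, a unit-demand bidder with value $v$ for each of $m$ items has no learning algorithm for $T$ executions of a SiSPA that runs in time $\poly(m,v,T)$ and has a polynomial regret rate. This remains true if the competing bids are i.i.d.\ from a fixed distribution, and whether or not no-overbidding is imposed on the learner or on the bids to which she is compared.
\end{theorem}

The original proof shows that the optimal utility against a given distribution is hard to approximate, invoking the inapproximability of regular set cover. It then estimates this utility from many runs of the learner, using two Chernoff--Hoeffding bounds and Azuma's inequality. Our proof, in Section~\ref{sec:hardness}, estimates nothing. It has two steps.
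\begin{enumerate}
\item We choose competing bids under which the best possible outcome is to win exactly one cheap item. A bid vector can achieve this against every draw only if it encodes an exact cover, and every exact cover gives such a bid vector.
\item We run the learner once and check whether any of its bids encodes an exact cover. Each bid that does not is inferior by a noticeable amount in expectation, and no bid is ever superior.
\end{enumerate}
Looking for a witness among a learner's outputs is an old device \cite{PV88,BCET19}. What we add is the instance in the first step. Its benchmark bid is optimal in every single execution, so the second step needs only linearity of expectation.

\subsection{No-Envy Dynamics: Algorithm and Welfare}

The positive theorem of \cite{DS16} changes the benchmark. A bidder has \emph{no envy} if she does almost as well as she would by buying her favorite fixed bundle at its average price. We prove the theorem with a better rate; the original error term is $O(m^2(D+H)/\sqrt T)$.

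\begin{theorem}[{cf.\ \cite[Theorem 2]{DS16}}]\label{thm:easy}
Let $v(\cdot)$ be an XOS valuation, accessible through a demand oracle and an XOS oracle. Let $H>0$ bound its values and let $D>0$ bound the competing bids. There is a polynomial-time bidding algorithm that never overbids and that guarantees, against any adaptive adversary and for every $T$,
\begin{equation}\label{eq:main}
\E\left[\frac1T\sum_{t=1}^T u(b^t,\theta^t)\right]\ \ge\ \E\left[\max_{S\subseteq[m]}\Big(v(S)-\sum_{j\in S}\hat\theta^T_j\Big)\right]-2m\sqrt{\frac{HD}{T}}.
\end{equation}
Here $u(b^t,\theta^t)$ is the utility at step $t$, and $\hat\theta_j^T$ is the average over the $T$ steps of the highest competing bid on item $j$. The error term is at most $m(D+H)/\sqrt T$.
\end{theorem}

The original proof passes to an auxiliary buyer's problem, reduces adaptive adversaries to oblivious ones, and develops a general theory of leaders perturbed by fake samples. Its hardest part is a stability estimate, obtained by an affine change of variables in an exponential density. Our algorithm is nearly the same, but its analysis, in Section~\ref{sec:envy}, has only two steps.
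\begin{enumerate}
\item We treat the noise as a surcharge on the prices, whereas \cite{DS16} treat it as an additional auction in the history. Revealing the current prices to the bidder then merely translates the noise, and translating a large cube changes it very little.
\item The rewards of a bidder to whom the current prices are revealed telescope to the benchmark.
\end{enumerate}
Both steps adapt the perturbed leader analysis of Hannan \cite{Han57} and Kalai and Vempala \cite{KV05}, and are proved here in full. The improved rate uses the fact that the bids we submit never lose money, so their rewards lie in $[0,H]$ however high the prices are.

\paragraph{Welfare.} Theorem~\ref{thm:easy} sharpens the error term in the welfare guarantee of \cite{DS16} for XOS bidders.

\begin{corollary}\label{cor:welfare}
If $n$ XOS bidders with values at most $H$ all use the algorithm of Theorem~\ref{thm:easy} with $D=H$, then their expected average welfare over $T$ steps is at least $\frac12\opt-nmH/\sqrt T$, where $\opt$ is the optimal welfare.
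\end{corollary}

Section~\ref{sec:extensions} proves the corollary and extends Theorem~\ref{thm:easy} to other mechanisms. We do not revisit the separate result of \cite{DS16} on coverage valuations without demand oracles. The only result that we use without proof is the $\NP$-completeness of Exact Cover.

\section{Preliminaries}\label{sec:prelim}

We use the model of \cite{DS16}. For $x\in\R^m$ and $S\subseteq[m]$, write $x(S)=\sum_{j\in S}x_j$. A valuation $v:2^{[m]}\to\R_+$ is \emph{XOS} if $v(S)=\max_{a\in\mathcal V}a(S)$ for some finite set $\mathcal V\subseteq\R_+^m$. An \emph{XOS oracle} maps $S$ to a vector $a\in\mathcal V$ attaining this maximum. A \emph{demand oracle} maps prices $p\in\R^m_+$ to a set maximizing $v(S)-p(S)$. A \emph{unit-demand bidder with value $v$} values every nonempty set at $v$ and the empty set at $0$. A bid vector $b$ \emph{does not overbid} if $b(X)\le v(X)$ for all $X\subseteq[m]$.

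\paragraph{Repeated bidding.} The highest competing bid on an item is called its \emph{threshold}. As in \cite{DS16}, the bidder loses ties.

\begin{defn}[Online bidding]
At step $t$, the bidder chooses a possibly random $b^t\in\R^m_+$. An adversary, who sees the past but not the bidder's current random choices, chooses thresholds $\theta^t\in\R_+^m$. The bidder then observes $\theta^t$ and receives $u(b^t,\theta^t)$, where
\[
u(b,\theta)=v(W)-\theta(W),\qquad W=\{j: b_j>\theta_j\}.
\]
\end{defn}

\begin{defn}[Regret]
The regret after $T$ steps is $\E\big[\sup_{b}\frac1T\sum_{t=1}^T\big(u(b,\theta^t)-u(b^t,\theta^t)\big)\big]$. An algorithm for a unit-demand bidder with value $v$ has a \emph{polynomial regret rate} if its regret is at most $p(m,v)\,T^{-1/d}$, for some polynomial $p$ with positive integer coefficients and some integer $d\ge1$.
\end{defn}

\section{Hardness of No-Regret Learning}\label{sec:hardness}

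We reduce from \textsc{Exact Cover}, which is $\NP$-complete \cite{Kar72}. The input is a list of sets $C_1,\dots,C_m\subseteq[k]$. The question is whether there is an \emph{exact cover}: a set $J\subseteq[m]$ such that every $i\in[k]$ lies in $C_j$ for exactly one $j\in J$.

\paragraph{Perfect Bids are Exact Covers.} Given an instance, take $m$ items and a unit-demand bidder with value $v=4m$. For each element $i\in[k]$ define a threshold vector $\theta[i]$, and for each bid vector $b$ define a set $J(b)$, by
\[
\theta[i]_j=\begin{cases}1&\text{if } i\in C_j,\\ 3&\text{otherwise,}\end{cases}
\qquad\qquad J(b)=\{j: b_j>1\}.
\]

\begin{lemma}\label{lem:cover}
For all $b$ and $i$ we have $u(b,\theta[i])\le v-1$. Moreover:
\begin{enumerate}
\item[(a)] If $J$ is an exact cover, then bidding $2$ on $J$ and $0$ elsewhere earns $v-1$ against every $\theta[i]$.
\item[(b)] If $J(b)$ is not an exact cover, then $u(b,\theta[i])\le v-2$ for some $i$.
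\end{enumerate}
\end{lemma}

\begin{proof}
A bidder who wins a single item, at price $1$, earns $v-1$. In any other outcome she wins nothing or pays at least $2$, and so earns at most $v-2$. Against $\theta[i]$, the items that $b$ wins at price $1$ are those $j\in J(b)$ with $i\in C_j$. In case (a) there is exactly one such item for every $i$, and no item is won at price $3$. In case (b) the number of such items differs from one for some $i$.
\end{proof}

\paragraph{A No-Regret Learner Submits a Perfect Bid.} It remains to feed the learner random elements of $[k]$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that a polynomial-time learner has regret at most $p(m,v)T^{-1/d}$. Set $T=(2k\,p(m,v))^d$, so that its regret is at most $1/(2k)$. Draw $i_1,\dots,i_T$ independently and uniformly from $[k]$, and run the learner against $\theta[i_1],\dots,\theta[i_T]$. Accept if one of the sets $J(b^1),\dots,J(b^T)$ is an exact cover, and reject otherwise. This takes polynomial time and never accepts an instance without an exact cover.

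Suppose that an exact cover exists, and let $q$ be the probability of rejecting. For each $t$, the set $J(b^t)$ fails to be an exact cover with probability at least $q$. Since $i_t$ is uniform and independent of $b^t$, Lemma~\ref{lem:cover} gives
\[
\E\big[u(b^t,\theta[i_t])\big]\le v-1-\frac qk .
\]
The fixed bid in Lemma~\ref{lem:cover}(a) earns $v-1$ at every step. Hence the regret is at least $q/k$, and so $q\le 1/2$. Thus \textsc{Exact Cover} is in $\RP$, and $\RP\supseteq\NP$.

The thresholds were i.i.d., and the learner's bids were unrestricted. The only benchmark used was a bid whose entries sum to at most $2m\le v$, which does not overbid. So the conclusion holds with or without no-overbidding on either side.
\end{proof}

The benchmark bid lies in $\{0,v/2m\}^m$, so the proof also covers the simplified online bidding problem of \cite{DS16}. It is unaffected if the learner is told the threshold distribution in advance.

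\section{Efficient No-Envy Learning}\label{sec:envy}

\paragraph{Bidding for a bundle.} For $S\subseteq[m]$, let $a^S$ be the vector returned by the XOS oracle on $S$, with its entries outside $S$ set to zero. Define
\[
r(S,\theta)=\sum_{j\in S}\max\{a^S_j-\theta_j,\,0\}.
\]
The next lemma records the standard properties of this bid \cite{CKS08,DS16}.

\begin{lemma}\label{lem:bid}
The bid $a^S$ does not overbid. For all $\theta\in\R^m_+$ we have $0\le r(S,\theta)\le H$ and
\[
u(a^S,\theta)\ \ge\ r(S,\theta)\ \ge\ v(S)-\theta(S).
\]
\end{lemma}

\begin{proof}
By the definition of XOS, $a^S(X)\le v(X)$ for all $X$, with equality for $X=S$. If $W$ is the set won, then $u(a^S,\theta)\ge a^S(W)-\theta(W)=r(S,\theta)$; this holds however ties are broken. Comparing term by term, $a^S(S)-\theta(S)\le r(S,\theta)\le a^S(S)$, and $a^S(S)=v(S)\le H$.
\end{proof}

\paragraph{The algorithm.} Let $\Theta^t=\theta^1+\dots+\theta^t$ and $R_t=2\sqrt{HDt}$. For $y\in\R^m_+$ put
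\[
P_t(y)=\max_{S\subseteq[m]}\big(t\,v(S)-y(S)\big).
\]
For $t\ge1$ this maximum is attained by the demand oracle's answer at prices $y/t$, which we call $S_t(y)$. Note that $P_T(\Theta^T)/T$ is the benchmark in \eqref{eq:main}.

\begin{algorithm}\label{alg}
At step $t$, draw $z^t$ uniformly from $[0,1]^m$, let $S=S_t(\Theta^{t-1}+R_tz^t)$, and bid $b^t=a^S$.
\end{algorithm}

Each step makes one call to each oracle and $O(m)$ arithmetic operations. By Lemma~\ref{lem:bid}, the algorithm never overbids.

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
Let $z$ be uniform on $[0,1]^m$ and independent of the whole interaction, and put $y^t=\Theta^t+R_tz$, so that $y^0=0$. We compare the algorithm with the bundles $S_t(y^t)$, which depend on the current thresholds.

\medskip\noindent\emph{Translation.} Fix $t$ and condition on $\theta^1,\dots,\theta^t$. Both $z$ and $z^t$ remain uniform, because the adversary chose these thresholds without seeing either. Let
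\[
g(x)=r\big(S_t(\Theta^{t-1}+R_tx),\,\theta^t\big)\in[0,H],\qquad \delta=\theta^t/R_t .
\]
Then $u(b^t,\theta^t)\ge g(z^t)$, while $r(S_t(y^t),\theta^t)=g(z+\delta)$. The part of the cube $\delta+[0,1]^m$ outside $[0,1]^m$ has volume at most $\sum_j\delta_j\le mD/R_t$. So the integral of $g$ over the first cube exceeds its integral over the second by at most $mHD/R_t$. Removing the conditioning,
\begin{equation}\label{eq:shift}
\E\big[u(b^t,\theta^t)\big]\ \ge\ \E\big[r(S_t(y^t),\theta^t)\big]-\frac{mHD}{R_t}.
\end{equation}

\noindent\emph{Telescoping.} The set $S=S_t(y^t)$ attains $P_t(y^t)$ and is a candidate for $P_{t-1}(y^{t-1})$. Also $y^t-y^{t-1}\ge\theta^t$ in every coordinate. Hence, by Lemma~\ref{lem:bid},
\begin{equation}\label{eq:tel}
P_t(y^t)-P_{t-1}(y^{t-1})\ \le\ v(S)-(y^t-y^{t-1})(S)\ \le\ v(S)-\theta^t(S)\ \le\ r(S,\theta^t).
\end{equation}
Substitute \eqref{eq:tel} into \eqref{eq:shift} and sum over $t$. Since $P_0(y^0)=0$ and $P_T(y^T)\ge P_T(\Theta^T)-R_T\sum_jz_j$, we get
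\[
\sum_{t=1}^T\E\big[u(b^t,\theta^t)\big]\ \ge\ \E\big[P_T(\Theta^T)\big]-\frac{mR_T}{2}-\sum_{t=1}^T\frac{mHD}{R_t}\ \ge\ \E\big[P_T(\Theta^T)\big]-2m\sqrt{HDT},
\]
using $\sum_{t\le T}t^{-1/2}\le2\sqrt T$. Dividing by $T$ gives \eqref{eq:main}. Finally, $2\sqrt{HD}\le D+H$.
\end{proof}

\paragraph{Finite precision.} Like the algorithm of \cite{DS16}, ours samples real numbers, but this is inessential. If the thresholds are integers, replace the noise $R_tz_j$ by the uniform integer $\lfloor\lceil R_t\rceil z_j\rfloor$. This is nondecreasing in $t$, has mean at most $R_t/2$, and leaves its range with probability at most $\theta_j/R_t$ when translated by $\theta_j$. The proof therefore gives the same bound. Other thresholds can first be rounded up to multiples of a unit $\gamma$ that divides $D$, which adds at most $m\gamma$ to the error term.

\section{Welfare and General Mechanisms}\label{sec:extensions}

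\paragraph{No envy implies good welfare.} The following argument is that of \cite{DS16}, with our rate inserted.

\begin{proof}[Proof of Corollary~\ref{cor:welfare}]
No bid exceeds $H$, so $D=H$ is a valid bound. Lemma~\ref{lem:bid}, and hence Theorem~\ref{thm:easy}, holds for any tie-breaking rule. Let $B^t$ be the sum over the items of the highest bid at step $t$. Apply \eqref{eq:main} to each bidder, using her bundle in an optimal allocation, and add. The expected average total utility is then at least $\opt-\E[\frac1T\sum_tB^t]-2nmH/\sqrt T$. At each step the welfare is at least the total utility, and by no-overbidding it is also at least $B^t$. The claim follows.
\end{proof}

\paragraph{Beyond second price auctions.} The extension of Theorem~\ref{thm:easy} in \cite{DS16} concerns $\lambda$-value covered mechanisms with additive thresholds, where $0<\lambda\le1$. In these, the opponents' actions determine observed thresholds $\theta\in[0,D]^m$, and for every $S$ the bidder can compute an action that guarantees her utility at least $\lambda v(S)-\theta(S)$.

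Run Algorithm~\ref{alg} with these actions and the valuation $\lambda v$, and take $r(S,\theta)=\lambda v(S)-\theta(S)$ in the analysis. Now $r$ ranges over an interval of length $H'=H+mD$, and only this length matters in \eqref{eq:shift}. With $R_t=2\sqrt{H'Dt}$, the same proof gives \eqref{eq:main} with $\lambda v(S)$ in the benchmark and with error term
\[
2m\sqrt{H'D/T}\ \le\ 2m^{3/2}(D+H)/\sqrt T .
\]

\section{Further Related Work}\label{sec:related}

The closest exposition that we know of, apart from \cite{DS16} itself, is in Tardos's lecture notes \cite{Tar24}, which treat unit-demand bidders. There the hardness comes from the inapproximability of regular hitting set. The no-envy algorithm is analyzed by a be-the-leader induction carried out directly on the bidder's utility, followed by separate arguments for stability and for fresh randomness. We also avoid the auxiliary buyer's problem, and do so for all XOS valuations.

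Closest to our lower bound in method is the work of Bampis, Christou, Escoffier and Nguyen \cite{BCET19} on online min-max problems. They run a learner on random inputs and inspect its iterates, obtaining an algorithm with one-sided error. The pattern goes back at least to Pitt and Valiant \cite{PV88} in PAC learning, and Blocki, Christin, Datta and Sinha \cite{BCDS11} use random clauses to prove hardness of regret minimization in bounded-memory games.

For the upper bound we claim no new learning technique. Uniform noise on a cube, the overlap estimate, and the be-the-leader inequality behind \eqref{eq:tel} come from \cite{Han57,KV05}, and Abernethy, Lee, Sinha and Tewari \cite{ALST14} analyze perturbed leaders through potentials such as $P_t$. Indeed, one can obtain a polynomial envy rate by representing a bundle as the vector $(v(S),\mathbf 1_S)$ and combining the theorem of \cite{KV05} for linear rewards with Lemma~\ref{lem:bid} and the reduction of Hutter and Poland \cite{HP05} for adaptive adversaries. Section~\ref{sec:envy} replaces that chain of results by one direct computation.

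Finally, Dud\'ik et al.\ \cite{DHL17} generalize the fake-sample perturbations of \cite{DS16} and obtain no-regret bidding in SiSPAs, given an oracle for optimal bidding against an explicit distribution. Lemma~\ref{lem:cover} shows directly that such an oracle solves an $\NP$-hard problem.

\end{document}
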